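\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{numtheorem}[1]{\medskip\noindent{\bf Theorem~#1.}\em}{\medskip}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\field}{{\bf k}}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\geomdeg}{geomdeg}
\DeclareMathOperator{\arithdeg}{arithdeg}

\title[Symmetric iterated Betti numbers by counting faces]
{A short proof of the facet formula for symmetric iterated Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babson, Novik, and Thomas proved that the symmetric iterated Betti numbers
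of a simplicial complex $\Gamma$ count facets of its symmetric algebraic
shifting $\Delta(\Gamma)$. We reprove this by a dimension count. Each of
these numbers is a signed sum of the ranks of three multiplication maps,
and each rank is the number of faces of $\Delta(\Gamma)$ of a given size
that contain an initial interval. The same lemmas yield their theorems on
extremal Betti numbers and on the associated primes of the generic initial
ideal.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Babson, Novik, and
Thomas \cite{BNT}, which computes certain local cohomology modules attached
to a simplicial complex by counting facets of a shifted complex.

Kalai's algebraic shifting \cite{BK}, \cite{K91} comes in a symmetric
version $\Delta$ (Definition~\ref{shifting}) and an exterior version
$\Delta^e$. Each turns a complex $\Gamma$ on $[n]=\{1,\ldots,n\}$ into a
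{\em shifted} complex: one in which replacing a vertex of a face by a
smaller vertex outside that face always gives a face. Shifted complexes are
fixed by $\Delta$ \cite{AHH}, \cite{BNT2}. We write $\max(\Gamma)$ for the
set of facets of $\Gamma$, and set $[0]=\emptyset$.

Let $\field$ be a field of characteristic zero, let
$S=\field[y_1,\ldots,y_n]$, and let $\m=\langle y_1,\ldots,y_n\rangle$. For
a graded $S$-module $M$, the submodule of elements killed by a power of
$\m$ is denoted by $H^0(M)$. Given a homogeneous ideal $I\neq S$ and a
generic $u\in GL(S_1)$, put
\[
J_0=uI,\qquad J_i=y_iS+(J_{i-1}:\m^\infty),\qquad M_i=S/J_i .
\]

\begin{definition}[\cite{BNT}]
For $0\le i\le n$ and $r\geq 0$, the number
$b_{i,r}(I)=\dim H^0(M_i)_r$ is a {\em symmetric iterated Betti number} of
$I$. When $I$ is the Stanley--Reisner ideal $I_\Gamma$ we write
$b_{i,r}(\Gamma)$.
\end{definition}

The following result is \cite[Thm.~4.1]{BNT}. It is the symmetric analog of
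a theorem of Duval and Rose \cite[Thm.~4.1]{DR}.

\begin{numtheorem}{\ref{main}}
For every simplicial complex $\Gamma$ on $[n]$ we have $b_{i,r}(\Gamma)=0$
if $r>i$, and
\[
b_{i,r}(\Gamma)=|\{F\in\max(\Delta(\Gamma)) : |F|=i,\ [i-r]\subseteq F,\
i-r+1\notin F\}|
\]
if $r\le i$. Consequently
$b_{i,r}(\Gamma)=b_{i,r}(\Delta(\Gamma))$ for all $i$ and $r$.
\end{numtheorem}

The proof in \cite{BNT} constructs monomial bases for all the modules
$H^0(M_i)$ by an induction on direct sum decompositions of $S$, organized
by the standard pairs of the generic initial ideal $\Gin(I)$. It then
matches these monomials with facets, quoting a lemma of Kalai
\cite[Lemma~6.3]{K91}. Alternatively, one can first pass from $I$ to
$\Gin(I)$ using \cite[Cor.~1.7]{BCP}, which rests on the behavior of
reverse lexicographic initial ideals under sums and colons \cite{BS}. That
route still requires the computation for $\Gin(I)$, Kalai's lemma, and the
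matching. Nagel, R\"omer, and Vinai \cite[Def.~5.8]{NRV} later took the
facet count as a definition.

Our proof never computes an initial ideal of $J_i$ or a basis of
$H^0(M_i)$, and it does not quote Kalai's lemma. Let $c(s,p)$ be the number
of faces of $\Delta(\Gamma)$ that have size $s$ and contain $[p]$. We show
that $M_i/H^0(M_i)$ has dimension $c(i+1,i+1-r)$ in degree $r\le i+1$. Two
subtractions then give
\begin{equation}\label{three}
b_{i,r}(\Gamma)=c(i,p)-c(i,p+1)-c(i+1,p+1),\qquad p=i-r\ge 0,
\end{equation}
and in a shifted complex the right-hand side counts the required facets.
Besides basic facts on Koszul homology, the formula needs only the
existence and strong stability of $\Gin(I)$.

Several ingredients are familiar. Counting the faces of a shifted complex
in an initial segment by the rank of a linear map goes back to Bj\"orner
and Kalai \cite{BK} and is used in \cite{DR}. Recovering torsion from
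Hilbert functions of linear sections is how the related annihilator numbers
are treated; see \cite{T}, \cite[\S 4.3]{HH}, and, for the exterior
algebra, \cite{KK}. Lemma~\ref{inj} is the linear algebra form of Kalai's
lemma (see also \cite[Lemma~1.1]{AHH}). We prove it directly from the
standard filtration of a face ring by its faces (cf.\ \cite{Y}).

The note is arranged as follows. Section~\ref{sec:shifting} fixes the
definition of $\Delta(\Gamma)$. Section~\ref{sec:sections} contains two
lemmas on linear sections, and Section~\ref{sec:local} completes the proof
of Theorem~\ref{main}. Sections~\ref{sec:betti} and \ref{sec:primes} are
not needed for that proof. They apply the same lemmas to an arbitrary
homogeneous ideal and recover the other two theorems announced in the
introduction of \cite{BNT}, on extremal Betti numbers and on associated
primes.

\section{Algebraic shifting}\label{sec:shifting}

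Here we set up Kalai's construction, with the conventions of \cite{BNT}.
Let $\N^{[i,n]}$ be the set of monomials in $y_i,\ldots,y_n$. A subscript
$r$ on a set of monomials selects those of degree $r$. Monomials of equal
degree are ordered reverse lexicographically: $m\prec m'$ if the first
variable whose exponents in $m$ and $m'$ differ has the larger exponent in
$m$. We take $u$ in the nonempty Zariski open set on which the initial
ideal of $uI$ is $\Gin(I)$ and all minors of $u^{-1}$ are nonzero.

Put $R=S/uI$, and let $B=B(I)$ be the set of monomials outside $\Gin(I)$.
Thus $m\in B$ exactly when $m$ is not, in $R$, a linear combination of
smaller monomials of the same degree. The set $B$ has three properties.
\begin{enumerate}
\item[(B1)] If $W$ is an initial segment of the monomials of some degree,
then $B\cap W$ is a basis for the span of $W$ in $R$.
\item[(B2)] Every divisor of an element of $B$ lies in $B$.
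\item[(B3)] If $y_im\in B$ and $j<i$, then $y_jm\in B$.
\end{enumerate}
The first two are immediate. The third is the strong stability of $\Gin(I)$
in characteristic zero \cite[Thms.~15.20 and 15.23]{E}.

For $F=\{f_1<\cdots<f_s\}\subseteq[n]$ put $m_F=\prod_{j=1}^s y_{f_j+s-j}$.
The map $F\mapsto m_F$ is a bijection from the $s$-subsets of $[n]$ onto
$\N^{[s,n]}_s$, inverse to the squarefree map $\Phi$ of \cite{BNT}.

\begin{definition}\label{shifting}
The {\em symmetric algebraic shifting} of $\Gamma$ is
$\Delta(\Gamma)=\{F\subseteq[n] : m_F\in B(I_\Gamma)\}$.
\end{definition}

By (B3), lowering elements of a member $F$ of $\Delta(\Gamma)$ gives
another member. By (B2), so does deleting $f_1$, since
$m_{F\setminus\{f_1\}}$ divides $m_F$. Any other deletion is a combination
of these two moves. So $\Delta(\Gamma)$ is a shifted simplicial complex.
Since $[p]\subseteq F$ if and only if $y_s^p$ divides $m_F$, we have
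\begin{equation}\label{c}
c(s,s-r)=\bigl|B(I_\Gamma)\cap y_s^{s-r}\,\N^{[s,n]}_r\bigr|
\qquad (1\le s\le n,\ 0\le r\le s).
\end{equation}

\section{Generic linear sections}\label{sec:sections}

This section concerns multiplication by $y_{i+1}$ on the rings
\[
Q_i=R/\langle y_1,\ldots,y_i\rangle R,\qquad 0\le i<n,
\]
which involve no saturation.

\begin{lemma}\label{rank}
For $0\le r\le q$, the set $B\cap y_{i+1}^{q-r}\,\N^{[i+1,n]}_r$ is a basis
of $y_{i+1}^{q-r}(Q_i)_r$.
\end{lemma}

\begin{proof}
Among the monomials of degree $q$, those divisible by one of
$y_1,\ldots,y_i$ come first, and those in $y_{i+1}^{q-r}\,\N^{[i+1,n]}_r$
come next. Apply (B1) to the two resulting initial segments. The quotient
of their spans is $y_{i+1}^{q-r}(Q_i)_r$.
\end{proof}

\begin{lemma}\label{inj}
If $I=I_\Gamma$, then $y_{i+1}:(Q_i)_r\to(Q_i)_{r+1}$ is injective for all
$r>i$.
\end{lemma}

\begin{proof}
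Put $s=i+1$, and let $H_1$ denote first Koszul homology with respect to
$y_1,\ldots,y_s$. An element of the kernel gives a relation
$y_1g_1+\cdots+y_sg_s=0$ with $g_j\in R_r$, that is, a Koszul $1$-cycle of
degree $r+1>s$. If this cycle is a boundary, then
$g_s\in\langle y_1,\ldots,y_i\rangle R$, as required. So it suffices to
show that $H_1(R)$ vanishes in degrees greater than $s$.

In the variables $x_j=uy_j$, the ring $R$ is the face ring of $\Gamma$.
List the faces by decreasing size. The $x$-monomials whose support is one
of the first $t$ faces span an ideal of $R$. These ideals filter $R$ with
quotients
\[
\field[x_j:j\in F](-|F|),\qquad F\in\Gamma,
\]
on which the remaining $x_j$ act as zero. By the long exact sequence, it is
enough to prove the vanishing for each quotient. As $u$ is generic, the
images of $y_1,\ldots,y_s$ in $\field[x_j:j\in F]$ span a space of
dimension $\min(s,|F|)$. If $|F|\ge s$, they form a regular sequence and
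$H_1=0$. If $|F|<s$, an invertible linear substitution turns them into the
$|F|$ variables followed by zeros, so $H_1$ is concentrated in degree
$|F|+1\le s$.
\end{proof}

\section{Local cohomology}\label{sec:local}

We can now prove the facet formula.

\begin{theorem}\label{main}
For every simplicial complex $\Gamma$ on $[n]$ we have $b_{i,r}(\Gamma)=0$
if $r>i$, and
\[
b_{i,r}(\Gamma)=|\{F\in\max(\Delta(\Gamma)) : |F|=i,\ [i-r]\subseteq F,\
i-r+1\notin F\}|
\]
if $r\le i$. Consequently
$b_{i,r}(\Gamma)=b_{i,r}(\Delta(\Gamma))$ for all $i$ and $r$.
\end{theorem}

Write $N_i=M_i/H^0(M_i)$, so that $M_{i+1}=N_i/y_{i+1}N_i$. The next lemma
reads $N_i$ off a single graded piece of $Q_i$.

\begin{lemma}\label{sat}
Let $0\le i<n$, and suppose that $y_{i+1}$ is injective on $(Q_i)_r$ for
all $r\ge q$. Then $y_{i+1}$ is a nonzerodivisor on $N_i$, we have
$b_{i,r}(I)=0$ for $r\ge q$, and
\[
\dim (N_i)_r=\bigl|B\cap y_{i+1}^{q-r}\,\N^{[i+1,n]}_r\bigr|
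\qquad\text{for } 0\le r\le q.
\]
\end{lemma}

\begin{proof}
Saturation changes an ideal in only finitely many degrees. By induction,
$J_i$ therefore contains $uI+\langle y_1,\ldots,y_i\rangle$ and agrees with
it in large degrees. Hence $N_i=Q_i/H^0(Q_i)$, and $H^0(M_i)$ is a quotient
of $H^0(Q_i)$.

Let $T\supseteq H^0(Q_i)$ be the submodule of elements of $Q_i$ killed by a
power of $y_{i+1}$. By hypothesis $T$ vanishes in degrees $\ge q$, so
$T=H^0(Q_i)$. This proves the first two assertions. Since $T_q=0$, the
kernel of $y_{i+1}^{q-r}:(Q_i)_r\to(Q_i)_q$ is exactly $T_r$. The image is
thus isomorphic to $(N_i)_r$, and Lemma~\ref{rank} gives its dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{inj}, Lemma~\ref{sat} applies with $q=i+1$. It shows that
$b_{i,r}(\Gamma)=0$ for $r>i$ and, in view of \eqref{c}, that
\[
\dim(N_i)_r=c(i+1,\,i+1-r)\qquad\text{for } r\le i+1 .
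\]
(For $r<0$ both sides vanish. The case $i=n$ is trivial, because $M_n$ is
concentrated in degree $0$ and $N_n=0$.)

Let $r\le i$ and $p=i-r$. For $i\ge1$, since $y_i$ is a nonzerodivisor on
$N_{i-1}$,
\[
\dim(M_i)_r=\dim(N_{i-1})_r-\dim(N_{i-1})_{r-1}=c(i,p)-c(i,p+1).
\]
For $i=0$ the two outer expressions both equal $1$. Subtracting
$\dim(N_i)_r=c(i+1,p+1)$ gives \eqref{three}.

Now $c(i,p)-c(i,p+1)$ counts the faces $F$ of size $i$ whose smallest
missing vertex is $p+1$. As $\Delta(\Gamma)$ is shifted, such an $F$ fails
to be a facet exactly when $F\cup\{p+1\}$ is a face. This happens for
$c(i+1,p+1)$ of them, and the formula follows. The last assertion follows
from the formula because, as in \cite{BNT},
$\Delta(\Delta(\Gamma))=\Delta(\Gamma)$ by \cite{AHH}.
\end{proof}

\begin{example}
Let $\Gamma$ be the seven-vertex torus of \cite[Example~3.8]{BNT}. There
$\Delta(\Gamma)$ consists of the complete graph on $[7]$, the triangle
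$\{2,3,4\}$, and all triangles through $1$ except $\{1,5,7\}$ and
$\{1,6,7\}$. Formula \eqref{three} turns the left table into the right one,
which agrees with \cite{BNT}.
\[
\begin{array}{c|cccc}
c(s,p) & p=0 & 1 & 2 & 3\\ \hline
s=0 & 1 & & & \\
1 & 7 & 1 & & \\
2 & 21 & 6 & 1 & \\
3 & 14 & 13 & 5 & 1
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
b_{i,r} & r=0 & 1 & 2 & 3\\ \hline
i=0 & 0 & & & \\
1 & 0 & 0 & & \\
2 & 0 & 0 & 2 & \\
3 & 1 & 4 & 8 & 1
\end{array}
\]
For instance, $b_{2,2}=21-6-13=2$ counts the facets $\{5,7\}$ and
$\{6,7\}$.
\end{example}

\begin{remark}
Property (B3) was used only in the last paragraph of the proof. Hence
\eqref{three} holds over every infinite field, with the family
$\Delta(\Gamma)$ still given by Definition~\ref{shifting}.
\end{remark}

\section{Extremal Betti numbers}\label{sec:betti}

From now on $I\neq S$ is any homogeneous ideal. A graded Betti number
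$\beta_{j,j+r}(I)\ne0$ is {\em extremal} if $\beta_{j',j'+r'}(I)=0$ for all
other pairs with $j'\ge j$ and $r'\ge r$. The next result is
\cite[Thms.~5.3 and 5.5]{BNT}.

\begin{theorem}\label{extremal}
Let $1\le j\le n$ and $r\ge0$. Then $\beta_{j-1,j+r}(I)$ is extremal if and
only if $b_{n-j,r}(I)\neq0$ and $b_{n-j',r'}(I)=0$ for all
$(j',r')\ne(j,r)$ with $j\le j'\le n$ and $r'\ge r$. In that case
$\beta_{j-1,j+r}(I)=b_{n-j,r}(I)$.
\end{theorem}

We first check that Lemma~\ref{sat} applies to $I$. The theorem then
follows from a long exact sequence argument of the kind used for almost
regular sequences in \cite{AH} and \cite[\S4.3]{HH}; compare
\cite[Cor.~1.7]{BCP}.

\begin{lemma}\label{general}
If $\Gin(I)$ is generated in degrees $\le q$, then $y_{i+1}$ is injective
on $(Q_i)_r$ for all $0\le i<n$ and $r\ge q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rank}, $B\cap\N^{[i+1,n]}$ is a basis of $Q_i$. It suffices
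to show that $y_{i+1}m\in B$ for each $m$ of degree $\ge q$ in this basis.
If not, then $y_{i+1}m$ lies in $\Gin(I)$ and is not a minimal generator.
So $y_{i+1}m/y_j\in\Gin(I)$ for some variable $y_j$ dividing $y_{i+1}m$.
Since $j\ge i+1$, this contradicts (B3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Put $a(j,r)=\beta_{j-1,j+r}(I)=\dim\Tor_j^S(R,\field)_{j+r}$ and
$b(j,r)=b_{n-j,r}(I)$. Order the pairs componentwise, and let $Z$ be the
set of pairs strictly above which $b$ vanishes. We claim that $a=b$ on $Z$.

Let $(j,r)\in Z$ and $S_i=\field[y_{i+1},\ldots,y_n]$. For $i<n-j$, the
module $H^0(M_i)$ vanishes in degrees $\ge r$. The Koszul complex then
gives $\Tor^{S_i}_l(H^0(M_i),\field)_{j+r}=0$ for $l\le j$. By the long
exact sequence, and because $y_{i+1}$ is a nonzerodivisor on $N_i$,
\[
\Tor_j^{S_i}(M_i,\field)_{j+r}\cong\Tor_j^{S_i}(N_i,\field)_{j+r}
\cong\Tor_j^{S_{i+1}}(M_{i+1},\field)_{j+r}.
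\]
So $a(j,r)$ can be computed from $M_{n-j}$ over $S_{n-j}$. This ring has
$j$ variables, so $a(j,r)$ is the dimension of the socle of $M_{n-j}$ in
degree $r$. Since $H^0(M_{n-j})_{r+1}=0$, that part of the socle is all of
$H^0(M_{n-j})_r$. This proves the claim.

As $Z$ is closed upward, $a$ vanishes strictly above every pair in $Z$. If
$(j,r)\notin Z$, then some maximal element of the finite support of $b$
lies strictly above $(j,r)$. That element is in $Z$, so $a\neq0$ there.
Hence $Z$ is also the set of pairs strictly above which $a$ vanishes, and
the theorem follows.
\end{proof}

The exterior iterated Betti numbers $b^e_{i,r}(\Gamma)$ are given by the
formula of Theorem~\ref{main} with $\Delta^e$ in place of $\Delta$
\cite{DR}.

\begin{corollary}[{\cite[Thm.~7.4]{BNT}}]
For $I=I_\Gamma$, Theorem~\ref{extremal} also holds with $b^e(\Gamma)$ in
place of $b(I)$.
\end{corollary}

\begin{proof}
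The shifted complex $\Delta^e(\Gamma)$ is fixed by $\Delta$, so
$b^e_{i,r}(\Gamma)=b_{i,r}(\Delta^e(\Gamma))$ by Theorem~\ref{main}. The
extremal Betti numbers of $I_\Gamma$ and $I_{\Delta^e(\Gamma)}$ have the
same positions and values \cite[Thm.~9.7]{AH}. Now apply
Theorem~\ref{extremal} to $I_{\Delta^e(\Gamma)}$.
\end{proof}

\begin{remark}
The proof in the arXiv version of \cite{BNT} uses the statement that
$\Delta$ commutes with Alexander duality, which Goodarzi \cite{G} describes
as an open problem. The argument above does not involve Alexander duals.
\end{remark}

\section{Associated primes}\label{sec:primes}

Finally, we let $q$ grow in Lemma~\ref{sat}. With the conventions $y_0=1$
and $C_n=\emptyset$, put
\begin{align*}
D_i&=\{m\in\N^{[i+1,n]} : my_i^t\in B\text{ for all }t\ge0\},\\
C_i&=\{m\in\N^{[i+1,n]} : my_{i+1}^t\in B\text{ for all }t\ge0\}.
\end{align*}
By (B3), $C_i\subseteq D_i$; set $A_i=D_i\setminus C_i$. The sets $A_i$ and
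$C_i$ are those of \cite{BNT}, where $A_i$ indexes standard pairs of
$\Gin(I)$.

For a prime $P$, the multiplicity $\mult_I(P)$ is the length of the largest
ideal of finite length in $(S/I)_P$. Summing $\mult_I(P)\deg(S/P)$ over the
top-dimensional, the minimal, or all associated primes of $I$ gives
$\deg(I)$, $\geomdeg(I)$, or $\arithdeg(I)$, respectively \cite{STV}. Write
$P_{[i]}=\langle y_{i+1},\ldots,y_n\rangle$. The following collects
\cite[Lemma~4.4, Cor.~4.7, and Thm.~6.6]{BNT}.

\begin{theorem}\label{primes}
Let $G=\Gin(I)$ and $d=\dim S/I$.
\begin{enumerate}
\item $b_{i,r}(I)=|(A_i)_r|=b_{i,r}(G)$.
\item $\mult_G(P_{[i]})=\sum_r b_{i,r}(I)$. Moreover,
\[
\deg(G)=\geomdeg(G)=\sum_r b_{d,r}(I),\qquad
\arithdeg(G)=\sum_{i,r}b_{i,r}(I).
\]
\item If $I=I_\Gamma$, then $\mult_G(P_{[i]})$ is the number of facets of
$\Delta(\Gamma)$ of size $i$. Furthermore,
$\deg(G)=\deg(I_{\Delta(\Gamma)})$ is the number of facets of size $d$, and
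$\arithdeg(G)=\arithdeg(I_{\Delta(\Gamma)})=|\max(\Delta(\Gamma))|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemmas~\ref{general} and \ref{sat}, with $q\gg r$, give
$\dim(N_i)_r=|(C_i)_r|$. We have $D_0=B$, and for $i\geq1$ property (B2)
shows that $C_{i-1}$ is the disjoint union of $D_i$ and $y_iC_{i-1}$. Hence
$\dim(M_i)_r=|(D_i)_r|$, and subtracting gives $b_{i,r}(I)=|(A_i)_r|$. This
number depends only on $G$, and $\Gin(G)=G$ \cite[\S4.2]{HH}.

(2) Since $G$ is a monomial ideal, $\mult_G(P_{[i]})$ counts the monomials
$m\in\N^{[i+1,n]}$ that, once $y_1,\ldots,y_i$ are inverted in $S/G$, are
nonzero and killed by a power of $P_{[i]}$. By (B3), these two conditions
say that $m\in D_i$ and $m\notin C_i$. So the multiplicity is $|A_i|$.
Every associated prime of $G$ is some $P_{[i]}$ \cite[Cor.~15.25]{E}. These
primes are linear and form a chain, so $P_{[d]}$ is the only minimal one,
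and the degree formulas follow.

(3) In Theorem~\ref{main}, each facet of size $i$ is counted for exactly
one $r$. In particular, by (2), $d$ is the largest size of a facet. The
ideal $I_{\Delta(\Gamma)}$ is an irredundant intersection of linear primes,
one of dimension $|F|$ for each facet $F$. The assertions now follow
from~(2).
\end{proof}

\end{document}
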